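# Uncertainty in Mechanism Design without Transfers

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the form of voting rules whose incentives survive small errors in the designer's model of beliefs. Agents have arbitrary expected utility preferences over $m\ge3$ alternatives. Rules may randomize and may use cardinal information, but there is no money. For any amount of misspecification, however small, every robust incentive compatible rule is a sum of one-agent terms and signed votes between pairs of lotteries. If the rule is also unanimous, it is a random dictatorship. Neither result assumes monotonicity or smoothness. The representation also settles two questions about strategy-proof rules. All such rules are probability mixtures of unilateral and duple rules when $m=3$, but not when $m\ge4$. With many agents, their best worst-case welfare guarantee is of order $m^{-2/3}$.

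## 1 Introduction

This paper asks which social choice rules remain incentive compatible when the designer knows the agents' beliefs well, but not exactly. If beliefs are known exactly, many attractive rules can be incentive compatible. If nothing is known about them, the theorems of Gibbard (1973), Satterthwaite (1975) and Hylland (1980) leave only random dictatorships among unanimous rules. We show that this conclusion already holds under an arbitrarily small amount of misspecification, and we identify the structure that causes it.

Our starting point is the model of Lopomo, Rigotti and Shannon (2021). Each type has a set of beliefs, and a mechanism is robust incentive compatible if truthful reporting is optimal under every belief in the set. When nearby types share a rich enough set of beliefs, they show that robust mechanisms satisfy an ex post envelope condition. They conclude that robust mechanisms are ex post incentive compatible, provided that types are one-dimensional and the mechanism is ex post monotone. This leaves open what robustness implies by itself, and what robust mechanisms look like when private information is richer. We answer both questions in the classical voting environment.

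The first main result solves the envelope conditions of all agents simultaneously. Every solution is the sum of terms that each depend on one agent and a signed superposition of votes between two lotteries (Theorem 1). The second main result shows that a unanimous robust rule is a random dictatorship (Theorem 2). Thus in this environment unanimity suffices for robustness to select ex post incentive compatible rules.

Our second set of results concerns strategy-proof rules, to which robust rules reduce exactly in the leading example. Gibbard (1977, 1978) showed that strategy-proof rules are probability mixtures of unilateral and duple rules when reports are ordinal or finite in number. Barberà, Bogomolnaia and van der Stel (1998) studied such mixtures when agents report arbitrary utilities. To our knowledge, it has remained open whether they exhaust the strategy-proof rules. We show that they do with three alternatives and do not with four or more (Theorems 3 and 4).

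Despite this, no strategy-proof rule gives an alternative more than twice the probability it receives under a fixed rule that consults one randomly chosen agent (Theorem 5). This yields the optimal order of the worst-case welfare guarantee (Theorem 6). Filos-Ratsikas and Miltersen (2014) proved an upper bound of order $m^{-2/3}$ for ordinal rules. Lee (2019) attained this order and conjectured that no cardinal rule does better. Theorem 6 proves the conjecture.

Our work belongs to the literature on robust mechanism design that follows Bergemann and Morris (2005). Jehiel, Meyer-ter-Vehn and Moldovanu (2012) study local robustness with multidimensional types. Their generic impossibility theorem concerns interdependent values with transfers, whereas values here are private. The passage from local robustness to ex post first-order conditions, which is our Lemma 1, comes from their paper and from Lopomo, Rigotti and Shannon. Zhang and Zhou (2026) give robust foundations for dominant strategy voting between two alternatives. Whitmeyer (2026) shows that the general equivalence of Bayesian and dominant strategy mechanisms is confined to essentially scalar types.

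Our results are also related to work on ordinal voting rules. Majumdar and Sen (2004) show that unanimous, ordinally Bayesian incentive compatible rules are dictatorial for generic independent priors. Majumdar and Roy (2021) treat random ordinal rules. Bhargava, Majumdar and Sen (2015) obtain locally robust possibility results with correlated beliefs. In their model beliefs may jump when an agent's ranking changes, which our overlap condition excludes. Theorem 2 allows cardinal rules and correlated beliefs. It contains Hylland's theorem, up to a null set of profiles, as the case of complete misspecification. See Dutta, Peters and Sen (2007) for a published treatment of that theorem.

Section 2 presents the model and the representation theorem. Section 3 treats unanimous rules, section 4 mixtures, and section 5 welfare. Section 6 concludes. Three proofs are given in the appendix.

## 2 Social Choice Model

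### 2.1 Setup

There are $n\ge2$ agents and a set $A$ of $m\ge3$ alternatives. An agent's type is a von Neumann–Morgenstern utility vector. Adding a constant does not change preferences, so we take types in $T=V\setminus\{0\}$, where
$$V=\Big\{t\in\mathbf R^A:\sum_x t_x=0\Big\},\qquad k=\dim V=m-1.$$
A *rule* is a Borel map $q:T^n\to\Delta(A)$. Agent $i$ receives utility $t_i\cdot q$. A rule defined only on normalized utilities extends to $T^n$ by scale invariance.

We write $e_x$ for the lottery concentrated on $x$ and $o$ for the uniform lottery. The *centered rule* $f=q-o$ takes values in $V$ and gives the same utilities as $q$. Let $\mathbb S$ be the unit sphere of $V$, with surface measure $da$. Let $\gamma$ be the standard Gaussian measure on $V^n$. It is only an analytical device, not a prior. "Almost everywhere" refers to Lebesgue measure.

**Definition 1.** A rule is *ex post incentive compatible*, or *strategy-proof*, if for all $i$, $t_i$, $t_i'$ and $t_{-i}$,
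$$t_i\cdot q(t_i,t_{-i})\ge t_i\cdot q(t_i',t_{-i}).$$

**Definition 2.** A rule is *robust incentive compatible* for beliefs $\{\Pi_i(t_i)\subseteq\Delta(T^{n-1})\}$ if for all $i$, $t_i$ and $t_i'$,
$$E_\pi[t_i\cdot q(t_i,t_{-i})]\ge E_\pi[t_i\cdot q(t_i',t_{-i})]\qquad\forall\pi\in\Pi_i(t_i).$$

The following rules are strategy-proof, and hence robust for all beliefs.

**Definition 3.** A rule is *unilateral* if a fixed agent receives a favorite lottery from a fixed compact menu. It is a *duple* if there are lotteries $y,y'$ and a family $W$ of coalitions, closed under supersets, such that the rule selects $y$ when $\{i:t_i\cdot y>t_i\cdot y'\}\in W$ and selects $y'$ otherwise. A *mixture* is an integral of unilateral and duple rules against a probability measure.

**Example 1: The $\varepsilon$-contamination model.** Fix $\varepsilon\in(0,1]$ and reference beliefs $\pi_i(t_i)$. Let
$$\Pi_i(t_i)=\{(1-\varepsilon)\pi_i(t_i)+\varepsilon\pi:\pi\in\Delta(T^{n-1})\}.$$
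Suppose the reference belief $\pi_i$ does not depend on $t_i$, and let $Q_i(t_i)=E_{\pi_i}[q(t_i,t_{-i})]$. It suffices to check robustness against point masses $\pi$. Therefore $q$ is robust incentive compatible if and only if the rule
$$\frac{\varepsilon q(t)+(1-\varepsilon)\sum_iQ_i(t_i)}{\varepsilon+(1-\varepsilon)n}$$
is strategy-proof. In this case, describing robust rules amounts to describing strategy-proof ones. ◇

### 2.2 Fully Overlapping Beliefs

We use the richness condition of Lopomo, Rigotti and Shannon, weakened to ignore null sets.

**Definition 4.** A set $\Pi\subseteq\Delta(T^{n-1})$ has *full dimension* if every bounded Borel function $g$ with $E_\pi[g]=0$ for all $\pi\in\Pi$ vanishes almost everywhere. Beliefs are *fully overlapping* if, for every $i$, each type has a neighborhood whose members share a set of beliefs of full dimension.

The beliefs of Example 1 are fully overlapping for every $\varepsilon>0$ when $\pi_i$ does not depend on $t_i$. The same holds with correlation, provided $d\pi_i(t_i')/d\pi_i(t_i)\to1$ uniformly as $t_i\to t_i'$. In that case all types near $t_i'$ share the $\varepsilon/2$-contamination of $\pi_i(t_i')$.

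Write $\nabla_i$ for differentiation in $t_i$. All derivatives below are taken in the sense of distributions on $V^n$.

**Definition 5.** A bounded Borel map $f:V^n\to V$ satisfies the *ex post envelope condition* if $\nabla_i(t_i\cdot f)=f$ for every $i$.

**Lemma 1.** *If beliefs are fully overlapping and $q$ is robust incentive compatible, then $f=q-o$ satisfies the ex post envelope condition.*

*Proof.* Let $B\subset T$ be an open ball whose types, for agent $i$, share a set $\Pi$ of full dimension. For $\pi\in\Pi$ set $F(t_i)=E_\pi[f(t_i,t_{-i})]$. On $B$ we have $t_i\cdot F(t_i)=\sup_{t_i'}t_i\cdot F(t_i')$. This function is convex with subgradient $F(t_i)$, so $F$ is its weak gradient.

Take $\eta\in C_c^\infty(B)$. By Fubini's theorem, the bounded function
$$g(t_{-i})=\int\big[(t_i\cdot f)\nabla\eta+f\eta\big]\,dt_i$$
has mean zero under every $\pi\in\Pi$. Hence $g=0$ almost everywhere. A partition of unity gives the identity on $\{t_i\ne0\}$. Cutting off a test function within distance $\delta$ of $\{t_i=0\}$ creates an error of order $\delta^k$, so the identity holds on $V^n$. ∎

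Fix orthonormal coordinates on $V$. The envelope condition makes $f$ a gradient in each $t_i$. Together with the product rule, this gives
$$\partial_{i,b}f_c=\partial_{i,c}f_b,\qquad \sum_ct_{i,c}\,\partial_{i,b}f_c=0.\tag{1}$$
Combining these two identities gives
$$(t_i\cdot\nabla_i)f=0.\tag{2}$$

### 2.3 Social Choice Model: Main Result

For a coalition $S$ and a direction $a\in\mathbb S$, define the *signed vote*
$$\chi_{S,a}(t)=a\prod_{i\in S}\operatorname{sign}(a\cdot t_i).$$
It moves the outcome along $a$, and it uses only the agents' preferences between the lotteries $o\pm a/m$. Let $H_\ell$ denote the spherical harmonics of degree $\ell$ on $\mathbb S$.

**Theorem 1.** *A bounded Borel map $f:V^n\to V$ satisfies the ex post envelope condition if and only if*
$$f(t)=\sum_i\nabla h_i(t_i)+\sum_{|S|\ge2}\ \sum_{\ell:\ \ell+|S|\text{ odd}}\int_{\mathbb S}\psi_{S,\ell}(a)\,\chi_{S,a}(t)\,da\tag{3}$$
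*in $L^2(\gamma)$, where each $h_i$ is Lipschitz and positively homogeneous of degree one, and $\psi_{S,\ell}\in H_\ell$. The coefficients $\psi_{S,\ell}$ are unique. In particular, if beliefs are fully overlapping, every centered robust incentive compatible rule has this form.*

*Proof.* Each $\nabla h_i(t_i)$ and each $\chi_{S,a}$ satisfies the envelope condition, which is preserved by integrals and by $L^2$ limits. This proves sufficiency.

For necessity we use Hermite coefficients. For $r\in\{0,1,2,\dots\}^n$, let $M_r(f)$ be the pairing of $\nabla_1^{r_1}\cdots\nabla_n^{r_n}f$ with the density of $\gamma$. It is a tensor of order $|r|+1$. These tensors determine $f$, and Parseval's identity reads
$$\|f\|_{L^2(\gamma)}^2=\sum_r\frac{|M_r(f)|^2}{r_1!\cdots r_n!}.$$
Since $f$ is bounded, (1) and (2) can be tested against Schwartz functions. Write $M_r=M_r(f)$, and let $1_i$ be the $i$th unit multi-index.

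*Step 1: a recursion.* By (1), the output index of $M_r$ can be exchanged with any derivative index. Hence $M_r$ is a fully symmetric tensor. In particular, its trace does not depend on which two indices are contracted.

Apply $\nabla^r=\nabla_1^{r_1}\cdots\nabla_n^{r_n}$ to (2). This gives $(t_i\cdot\nabla_i)\nabla^rf+r_i\nabla^rf=0$. Under Gaussian integration by parts, $t_i\cdot\nabla_i$ becomes the Laplacian in $t_i$. Therefore
$$\operatorname{tr}M_{r+2\cdot1_i}=-r_iM_r.\tag{4}$$
For $i\ne j$, evaluate $\operatorname{tr}M_{r+2\cdot1_i+2\cdot1_j}$ by (4), once for $i$ and once for $j$. We obtain
$$r_i\,M_{r+2\cdot1_j}=r_j\,M_{r+2\cdot1_i}.\tag{5}$$

*Step 2: even entries vanish.* Suppose the support of $r$ contains distinct agents $i,j$, and $r_i$ is even. Applying (5) at $r-2\cdot1_i$ gives
$$r_jM_r=(r_i-2)\,M_{r-2\cdot1_i+2\cdot1_j}.$$
The right side is zero if $r_i=2$. Induction on $r_i$ shows that $M_r=0$.

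*Step 3: odd entries.* Let $\kappa_j$ be the pairing of the $j$th derivative of the sign function with the standard normal density. Then $\kappa_j=0$ for even $j$, $\kappa_1\ne0$, and $\kappa_{j+2}=-j\kappa_j$. Moreover,
$$M_r(\chi_{S,a})=\Big(\prod_{i\in S}\kappa_{r_i}\Big)a^{\otimes(|r|+1)}\tag{6}$$
if $r$ has support $S$, and $M_r(\chi_{S,a})=0$ otherwise.

Fix $S$ with $|S|\ge2$, and consider those $r$ with support $S$ whose nonzero entries are odd. By (5), the tensor $M_r/\prod_{i\in S}\kappa_{r_i}$ is unchanged when two units of $r$ are moved from one member of $S$ to another. It therefore depends only on $\nu=|r|$. Call it $B_\nu$. By (4), $\operatorname{tr}B_{\nu+2}=B_\nu$.

Let $p$ be a polynomial on $\mathbb S$ with $p(-a)=(-1)^{|S|+1}p(a)$. For every large $\nu\equiv|S|\pmod 2$, there is a unique symmetric tensor $P$ with $p(a)=\langle P,a^{\otimes(\nu+1)}\rangle$ on $\mathbb S$. Define
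$$\Psi_S(p)=\langle P,B_\nu\rangle.$$
Raising $\nu$ by two multiplies the homogeneous extension of $p$ by $|a|^2$. Since $\operatorname{tr}B_{\nu+2}=B_\nu$, the value $\Psi_S(p)$ does not depend on $\nu$.

For $\ell+|S|$ odd, let $\psi_{S,\ell}\in H_\ell$ represent the linear functional $\Psi_S$ on $H_\ell$. Then
$$B_\nu=\sum_{\ell\le\nu+1}\int\psi_{S,\ell}(a)\,a^{\otimes(\nu+1)}\,da.\tag{7}$$

*Step 4: summation.* Set $f_{S,\ell}=\int\psi_{S,\ell}\,\chi_{S,a}\,da$. By Step 2, (6) and (7), for every $r$ with support $S$,
$$M_r=\sum_\ell M_r(f_{S,\ell}),$$
with finitely many nonzero terms. These terms are mutually orthogonal. Indeed, for $\ell\ne\ell'$ the Funk–Hecke formula (Groemer, 1996) gives
$$\iint\psi_{S,\ell}(a)\,\psi_{S,\ell'}(a')\,(a\cdot a')^{\nu+1}\,da\,da'=0.$$
By Parseval's identity, $\sum_\ell f_{S,\ell}$ converges in $L^2(\gamma)$. Its coefficients equal those of $f$ when $r$ has support $S$, and vanish otherwise.

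The remaining coefficients of $f$ are those of $E_\gamma f+\sum_if_i(t_i)$, where $f_i=E_\gamma[f\mid t_i]-E_\gamma f$. Integrating the envelope condition over $t_{-i}$ shows that $f_i$ is the weak gradient of $h_i=t_i\cdot f_i$. Thus $h_i$ has a Lipschitz version, and Euler's identity $h_i=t_i\cdot\nabla h_i$ makes it homogeneous. Absorbing the constant $E_\gamma f$ into $\nabla h_1$ gives (3).

Finally, (6) shows that in any expansion (3), $\psi_{S,\ell}$ must represent $\Psi_S$ on $H_\ell$. This proves uniqueness. The last assertion follows from Lemma 1. ∎

We will use two facts from this proof. The functional $\Psi_S$ depends linearly on $f$. For $f=\chi_{S,a}$, it is evaluation at $a$.

The linear restrictions in Theorem 1 do not depend on the amount of misspecification, and there are no others.

**Corollary 1.** *For any fully overlapping beliefs, the centered robust incentive compatible rules have the same closed linear span in $L^2(\gamma)$ as the centered unilateral and duple rules.*

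*Proof.* Unilateral and duple rules are robust, which gives one inclusion. For the other, note that every function of a sign vector is a linear combination of indicators of monotone families. Hence $\chi_{S,a}$ agrees almost everywhere with a linear combination of centered duples.

Each $\nabla h_i$ is an $L^2$ limit of gradients of homogeneous functions $h$ that are smooth on $T$. For large $C$, the function $h+C|t|$ is convex. Thus $\nabla h$ is a linear combination of two centered unilateral rules. Now apply (3). ∎

## 3 Robust Incentive Compatibility and Random Dictatorship

The envelope conditions of different agents interact in a simple way. An agent's marginal effect on the outcome is unchanged when a multiple of her utility is added to the utility of someone else.

**Lemma 2.** *If $f$ satisfies the ex post envelope condition and $j\ne i$, then $\nabla_if$ is invariant under the map $t_j\mapsto t_j+\tau t_i$, for every real $\tau$.*

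*Proof.* Using both identities in (1),
$$\sum_dt_{i,d}\,\partial_{j,d}\partial_{i,b}f_c=\sum_dt_{i,d}\,\partial_{i,b}\partial_{j,c}f_d=\partial_{j,c}\sum_dt_{i,d}\,\partial_{i,b}f_d=0.$$
So $\nabla_if$ is annihilated by the vector field $t_i\cdot\nabla_j$. The stated maps are the flow of this field. ∎

Let $C_x$ be the open convex cone of types whose unique favorite alternative is $x$. Write $\operatorname{top}(t_i)=x$ for $t_i\in C_x$.

**Definition 6.** A rule is *unanimous* if $q=e_x$ on $C_x^n$ for every $x$. It is a *random dictatorship* if there are weights $\alpha_i\ge0$, summing to one, such that $q(t)=\sum_i\alpha_ie_{\operatorname{top}(t_i)}$ almost everywhere.

**Theorem 2.** *If beliefs are fully overlapping, every unanimous robust incentive compatible rule is a random dictatorship.*

*Proof.* By Lemma 1, the envelope condition holds. By unanimity, $\nabla_iq=0$ on $C_x^n$.

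Take any profile with $t_i\in C_x$. For large $\tau$, adding $\tau t_i$ to every other type carries a neighborhood of this profile into $C_x^n$. By Lemma 2, $\nabla_iq=0$ on that neighborhood. This holds for all $i$ and $x$, so $q$ is almost everywhere constant on each product $C_{x_1}\times\dots\times C_{x_n}$. Call its value there $F(x_1,\dots,x_n)$.

Fix $i$ and the favorites $x_{-i}$ of the other agents. By the envelope condition, $t_i\cdot F(\operatorname{top}(t_i),x_{-i})$ has a bounded weak gradient. It therefore extends continuously across the common facet of $C_x$ and $C_y$. This facet spans the hyperplane $\{t_x=t_y\}$, so
$$F(x,x_{-i})-F(y,x_{-i})=\alpha_{xy}(e_x-e_y)$$
for some scalar $\alpha_{xy}$. Summing around three distinct alternatives gives $\alpha_{xy}=\alpha_{yz}=\alpha_{zx}$. Thus all these scalars have a common value $\alpha_i(x_{-i})$.

Now let agent $i$ switch between $x$ and $y$, and let agent $j$ switch between $z$ and $w$. The resulting mixed difference of $F$ is a multiple of $e_x-e_y$ and also a multiple of $e_z-e_w$. Since $m\ge3$, we can choose $\{x,y\}\ne\{z,w\}$, and then it must vanish. Hence $\alpha_i$ does not depend on $x_j$ for any $j\neq i$.

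It follows that $F=\sum_i\alpha_ie_{x_i}+c$ for a constant vector $c$. Unanimity gives $(\sum_i\alpha_i-1)e_x+c=0$ for every $x$. So $\sum_i\alpha_i=1$ and $c=0$. When only agent $i$ favors $x$, the probability of $x$ is $\alpha_i$, so $\alpha_i\ge0$. ∎

The next example shows that both misspecification and unanimity are needed.

**Example 2.** Let the reference beliefs in Example 1 be independent standard Gaussians on $V$, and let $n\ge3$.

Consider plurality rule with uniform tie-breaking. By symmetry, a vote for $x$ yields the interim lottery $\alpha e_x+(1-\alpha)o$, where $\alpha\ge0$ does not depend on $x$. So plurality rule is unanimous and incentive compatible at $\varepsilon=0$. By Theorem 2, it is not robust for any $\varepsilon>0$.

Next fix $a\in\mathbb S$ and $\varepsilon\in(0,1)$. Put $\sigma_i=\operatorname{sign}(a\cdot t_i)$ and
$$q=o+\frac{a}{3m}\big[\sigma_1\sigma_2+\varepsilon(\sigma_1+\sigma_2)\big].$$
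Every admissible belief of agent 1 has $E[\sigma_2]+\varepsilon\ge0$, and likewise for agent 2. So $q$ is robust incentive compatible. It is not strategy-proof, since agent 1 gains by reversing her vote when $\sigma_2=-1$. ◇

## 4 Mixtures of Unilateral and Duple Rules

The coefficients in (3) can have either sign. We now ask whether strategy-proofness always allows the expansion to be rearranged into a probability mixture. The following approximation lets us work with finite expansions. Its proof is in the appendix.

**Lemma 3.** *Let $q=o+f$ be strategy-proof, with expansion (3). There are continuous maps $f^N:T^n\to V$ of the form*
$$f^N(t)=\sum_i\nabla h_i^N(t_i)+\sum_{|S|\ge2}\int\psi_S^N(a)\,\chi_{S,a}(t)\,da\tag{8}$$
*with the following properties.*

*(i) Each $h_i^N$ is homogeneous of degree one and smooth on $T$, with Lipschitz constant at most that of $h_i$. Each $\psi_S^N$ is a polynomial of parity $(-1)^{|S|+1}$.*

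*(ii) $f^N\to f$ and $\nabla h_i^N\to\nabla h_i$ in $L^2(\gamma)$.*

*(iii) $f^N$ satisfies the inequalities of Definition 1, and $|f^N|\le1$.*

*(iv) Every coordinate of $o+f^N$ is at least $-\delta_N$, where $\delta_N\to0$.*

With three alternatives, each utility direction is orthogonal to just one line. Incentive compatibility then constrains each vote separately. The appendix uses this to prove the following.

**Theorem 3.** *If $m=3$, every strategy-proof rule agrees almost everywhere with a mixture.*

With more alternatives, incentive compatibility constrains only averages of votes over great spheres. Rapidly oscillating coefficients almost cancel in these averages. The contrast parallels a fact from convex geometry: every centrally symmetric convex body is a zonoid in the plane, but not in higher dimensions (Schneider, 2014).

**Theorem 4.** *If $m\ge4$, there is a continuous strategy-proof rule that does not agree almost everywhere with any mixture.*

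*Proof.* We first bound $\Psi_{\{1,2\}}$ for mixtures. For a unilateral rule it is zero. For a duple with $y\ne y'$, set $a=(y-y')/|y-y'|$ and expand the indicator of $W$ in products of signs. The coefficients are at most one in absolute value, and $|y-y'|\le2$. By linearity, every mixture therefore satisfies
$$|\Psi_{\{1,2\}}(p)|\le2\max_{\mathbb S}|p|\qquad\text{for every odd polynomial }p.\tag{9}$$

Next, in orthonormal coordinates on $V$, let $\psi_N(a)=\sin(N\sum_ca_c^3)$. This function is odd. Since $k\ge3$, Lemma 4 in the appendix gives $\int\psi_N^2\to|\mathbb S|/2$. It also gives positive numbers $\theta_N\to0$ such that, in operator norm,
$$\Big\|\int_{\mathbb S\cap t^\perp}\psi_N(a)\operatorname{sign}(a\cdot s)\,a\otimes a\Big\|\le\theta_N\qquad\forall t,s\in T.\tag{10}$$

Put $\rho=1/(3m)$ and $\eta=\rho/(2\theta_N)$, and define
$$f(t)=\rho\frac{t_1}{|t_1|}+\rho\frac{t_2}{|t_2|}+\eta\int\psi_N(a)\,\chi_{\{1,2\},a}(t)\,da.$$
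This map is continuous on $T^n$. For fixed $t_2$, it equals $\rho t_2/|t_2|+\nabla H(t_1)$, where
$$H(t_1)=\rho|t_1|+\eta\int\psi_N(a)\operatorname{sign}(a\cdot t_2)\,|a\cdot t_1|\,da.$$
On $T$, the Hessian of the first term is $\rho/|t_1|$ times the projection onto $t_1^\perp$. The weak Hessian of the second term is $2\eta/|t_1|$ times the matrix in (10), with $t=t_1$ and $s=t_2$. That matrix also acts on $t_1^\perp$.

Hence both $H$ and $2\rho|t_1|-H$ are convex. Both are even and vanish at zero, so $0\le H\le2\rho|t_1|$. Thus $H$ is the support function of a convex subset of the ball of radius $2\rho$. Its gradient $\nabla H(t_1)$ is agent 1's favorite point of that set.

It follows that $|f|\le3\rho=1/m$, so $q=o+f$ is a rule. Truthful reporting is optimal for agent 1, and by symmetry for agent 2. The other agents have no effect on the outcome, so $q$ is strategy-proof.

For this rule, $\Psi_{\{1,2\}}(p)=\eta\int\psi_Np$. If (9) held, approximating $\psi_N$ uniformly by odd polynomials would give $\eta\int\psi_N^2\le2$. This fails for large $N$, because $\eta\to\infty$. ∎

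Inequality (9) is preserved under $L^2$ limits. So the rule just constructed is not even a limit of mixtures.

## 5 Robustness and Welfare

Theorem 4 raises the possibility that the additional strategy-proof rules aggregate preferences much better than mixtures do. The next result limits this. It rests on one feature of (3): every interaction involving an agent changes sign when her preferences are reversed.

**Theorem 5.** *For every strategy-proof rule $q$, there are weights $\lambda_i\ge0$ summing to one and Borel maps $y_i:T\to\Delta(A)$ such that, coordinate by coordinate,*
$$q(t)\le2\sum_i\lambda_i\,y_i(t_i)\qquad\text{almost everywhere.}$$

*Proof.* Take $f^N$ from Lemma 3. Put $q^N=o+f^N$ and
$$R_i^N(z)=\nabla h_i^N(z)+\nabla h_i^N(-z).$$
Expansion (8) has two consequences.

First, $q^N(t_i,t_{-i})+q^N(-t_i,t_{-i})-R_i^N(t_i)$ does not depend on $t_i$.

Second, there is a vector $b^N\in V$ such that for all $z\in T$,
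$$q^N(z,\dots,z)+q^N(-z,\dots,-z)=2o+b^N+\sum_iR_i^N(z).\tag{11}$$
Indeed, the terms with $|S|$ odd cancel, and those with $|S|$ even do not depend on $z$.

Fix an alternative $x$ and let $z=e_x-o$. Type $-z$ cares only about lowering the probability of $x$. Thus (iii) gives $q_x^N(-t_i,t_{-i})\ge q_x^N(-z,t_{-i})$. By the first consequence,
$$q_x^N(z,t_{-i})-q_x^N(t_i,t_{-i})\ge R_{i,x}^N(z)-R_{i,x}^N(t_i).$$
Replace the types by $z$ one at a time and add these inequalities. Using (11) and then (iv),
$$q_x^N(t)\le q_x^N(z,\dots,z)-\sum_iR_{i,x}^N(z)+\sum_iR_{i,x}^N(t_i)\le\frac2m+b_x^N+\sum_iR_{i,x}^N(t_i)+\delta_N.$$

The vectors $b^N$ are bounded, by (11), (i) and (iii). Passing to a subsequence gives
$$q(t)\le2o+b+\sum_iR_i(t_i)\qquad\text{almost everywhere,}$$
where $b\in V$ and each $R_i$ is a bounded map into $V$.

Let $\beta_i$ be the vector of essential infima of the coordinates of $R_i$. Since $q\ge0$, the vector $c=2o+b+\sum_i\beta_i$ is nonnegative. The upper bound equals $c+\sum_i(R_i(t_i)-\beta_i)$. Each term is nonnegative and has a constant coordinate sum, and these sums add up to two. Add $c$ to agent 1's term and normalize. ∎

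To measure welfare, rescale each agent's utility to have minimum zero and maximum one. Let $w_x(t)$ be the average rescaled utility of alternative $x$. The *welfare guarantee* of a rule is
$$G(q)=\inf_t\frac{q(t)\cdot w(t)}{\max_xw_x(t)}.$$

**Theorem 6.** *There is an absolute constant $C$ such that, for every $m\ge3$ and all sufficiently large $n$,*
$$\tfrac1{12}\,m^{-2/3}\le\sup_{q\text{ strategy-proof}}G(q)\le C\,m^{-2/3}.$$

The upper bound is new. The hard profiles in its proof are of the kind used by Filos-Ratsikas and Miltersen (2014) for ordinal rules. The lower bound is due, up to the constant, to Lee (2019), and we include a short proof.

*Proof.* Let $K=\lceil m^{1/3}\rceil$ and $\phi=m^{-1/3}$.

For the upper bound, draw an alternative $x^*$ uniformly. Given $x^*$, draw the agents independently as follows.

- With probability $\phi$, the agent approves $x^*$ and $K-1$ other alternatives chosen uniformly.
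- Otherwise, she approves one alternative other than $x^*$, chosen uniformly.

Her type is the projection onto $V$ of the indicator of her approved set, plus small independent Gaussian noise. The profile then has a density, so Theorem 5 applies almost surely.

Given one agent's type, $x^*$ is uniform over $K$ alternatives in the first case and over $m-1$ in the second. Therefore
$$E[q_{x^*}(t)]\le2\sum_i\lambda_iE[y_{i,x^*}(t_i)]\le\frac{2\phi}K+\frac2{m-1}.$$

As $n$ grows and the noise vanishes, $w_{x^*}$ converges in probability to $\phi$. Every other coordinate of $w$ converges to a number at most $(\phi K+1)/(m-1)$. These limits do not involve the rule. Hence, uniformly over strategy-proof rules,
$$G(q)\le\frac{E[q\cdot w]}{E[\max_xw_x]}\le\frac{2\phi}K+\frac{2+K+1/\phi}{m-1}+o(1).$$
The right side is at most a constant times $m^{-2/3}$ for large $n$.

For the lower bound, mix three strategy-proof rules with equal weights: a uniformly random dictator, the lottery $o$, and a uniform draw from the top $K$ alternatives of a uniformly random agent. Ties are broken in a fixed order. Let $x$ maximize $w$, and put $w^*=w_x$. There are three cases.

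- Suppose $w^*\le\phi$. If $p_y$ is the share of agents with favorite $y$, the first rule yields at least $\sum_yp_y^2\ge1/m\ge m^{-2/3}w^*$.
- Suppose agents who rank $x$ outside their top $K$ contribute at least half of $w^*$. Then $\sum_yw_y\ge Kw^*/2$, so the second rule yields at least $m^{-2/3}w^*/2$.
- Otherwise, a share at least $w^*/2>\phi/2$ of the agents rank $x$ in their top $K$. The third rule then selects $x$ with probability at least $\phi/(2K)\ge m^{-2/3}/4$.

In every case the mixture yields at least $m^{-2/3}w^*/12$. ∎

## 6 Conclusion

In the classical voting environment, an arbitrarily small amount of misspecification imposes the same linear restrictions as complete ignorance of beliefs. These restrictions can be solved explicitly, and together with unanimity they leave only random dictatorships. The solution also shows when Gibbard's mixture representation extends to cardinal reports, and it determines the order of the best strategy-proof welfare guarantee.

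Several questions remain. Theorem 1 describes the equalities that robustness imposes. The remaining inequalities depend on beliefs, and for $m\ge4$ we do not know the extreme points of the set of strategy-proof rules. Theorems 5 and 6 use ex post incentive compatibility, and we do not know whether they extend to small misspecification. Finally, our arguments use the unrestricted domain of preferences. Assignment problems, in which each agent cares about only part of the outcome, will need different methods.

## 7 Appendix

### 7.1 Proofs from Section 4

*Proof of Lemma 3.* The orthogonal group $O(V)$ acts on maps by
$$(gf)(t)=g\,f(g^{-1}t_1,\dots,g^{-1}t_n).$$
This action is unitary and strongly continuous on $L^2(\gamma)$, and it preserves the inequalities of Definition 1.

Let $K_N(g)$ be the probability density, with respect to Haar measure, that is proportional to $(k+\operatorname{tr}g)^N$. These densities concentrate at the identity. Define
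$$f^N=\int K_N(g)\,gf\,dg,\qquad h_i^N(z)=\int K_N(g)\,h_i(g^{-1}z)\,dg.$$
Properties (ii) and (iii) follow. So does (iv), with $\delta_N=\int K_N(g)\|g-I\|\,dg$, because $|f|\le1$.

Averaging preserves homogeneity and does not increase the Lipschitz constant. The formula
$$h_i^N(g_0z)=\int K_N(g_0g)\,h_i(g^{-1}z)\,dg$$
is smooth in $g_0$. Since $O(V)$ acts transitively on $\mathbb S$, the function $h_i^N$ is smooth on $T$.

Because $g\chi_{S,a}=\chi_{S,ga}$, averaging replaces $\psi_{S,\ell}$ in (3) by $\int K_N(g)\,\psi_{S,\ell}(g^{-1}a)\,dg$, which again lies in $H_\ell$. The polynomial $K_N$ is a finite combination of matrix coefficients of irreducible representations. The spaces $H_\ell$ are pairwise inequivalent irreducible representations. By Schur orthogonality, the averaged coefficient vanishes for all large $\ell$. This gives (8) almost everywhere, and (i).

The right side of (8) is continuous on $T^n$ by dominated convergence. Take it as the version of $f^N$. The inequalities in (iii) and (iv) then hold everywhere by continuity. ∎

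*Proof of Theorem 3.* Here $V$ is a plane. For a compact convex set $L$, write $h_L$ for its support function.

*Step 1: the smooth case.* Fix an approximation (8) and drop the superscript $N$ on its coefficients. Its interaction part is
$$\int a\,\varphi\big(a,\sigma(a,t)\big)\,da,$$
where $\sigma_i(a,t)=\operatorname{sign}(a\cdot t_i)$ and $\varphi(a,\sigma)=\sum_S\psi_S(a)\prod_{i\in S}\sigma_i$. Let $d_i\varphi(a,\sigma_{-i})$ be the increase in $\varphi$ when $\sigma_i$ changes from $-1$ to $1$. The parity of the coefficients gives
$$d_i\varphi(-a,-\sigma_{-i})=d_i\varphi(a,\sigma_{-i}).\tag{12}$$

Write $t_i=(\cos\theta,\sin\theta)$ and $a=(-\sin\theta,\cos\theta)$. The derivative of $\nabla h_i$ in $\theta$ is $\rho_i(a)\,a$, for a continuous scalar function $\rho_i$. As $\theta$ increases, agent $i$'s sign changes only in the directions $a$ and $-a$. If no other type is parallel to $t_i$, (12) therefore gives
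$$\frac{\partial f^N}{\partial\theta}=\big[\rho_i(a)+2d_i\varphi(a,\sigma_{-i})\big]\,a,\qquad\sigma_j=\operatorname{sign}(a\cdot t_j).$$
Incentive compatibility makes the bracket nonnegative. Every sign pattern $\sigma_{-i}$ occurs. Applying the same inequality at $(-a,-\sigma_{-i})$, we find
$$\beta_i(a)+2d_i\varphi(a,\sigma_{-i})\ge0,\qquad\text{where }\beta_i(a)=\min\{\rho_i(a),\rho_i(-a)\}.$$

Add $\sum_i\beta_i(a)\sigma_i/4$ to $\varphi$, and subtract $\frac14\int\beta_i(a)|a\cdot t_i|\,da$ from each $h_i$. This leaves $f^N$ unchanged. The new $\varphi(a,\cdot)$ is nondecreasing in every sign. The new $h_i$ has $\rho_i-\beta_i\ge0$ in place of $\rho_i$, so it is the support function of a compact convex set $L_i$.

Decompose $\varphi(a,\cdot)$ into its upper level sets, and absorb the constant term by translating $L_1$. We obtain
$$f^N(t)=\sum_i\nabla h_{L_i}(t_i)+\sum_W\int a\,\mathbf 1\big[\{i:a\cdot t_i>0\}\in W\big]\,\mu_W(da).\tag{13}$$
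Here the measures $\mu_W$ are nonnegative. The index $W$ ranges over the monotone families that contain the grand coalition but not the empty one. By further translations we may assume $0\in L_i$ for $i\ge2$.

*Step 2: passage to the limit.* On the diagonal, (13) is the gradient of the support function of the Minkowski sum
$$L=\sum_iL_i+\sum_W\int[0,a]\,\mu_W(da).$$
Since $|f^N|\le1$, the set $L$ lies in the unit disc. Perimeter is additive under Minkowski sums. Hence the sets $L_i$ and the masses of the measures $\mu_W$ are bounded uniformly in $N$.

Choose a subsequence along which the sets converge in Hausdorff distance and the measures converge weakly. The right side of (13) then converges at every profile where the limiting support functions are differentiable and no $t_i$ is orthogonal to an atom of a limiting measure. Almost every profile has these properties. So $f$ itself has the form (13) almost everywhere.

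*Step 3: normalization.* Let $b_i$ be the vector of coordinatewise minima over $L_i$. Let $a^+$ and $a^-$ be the positive and negative parts of $a\in\mathbf R^A$. Set
$$c=o+\sum_ib_i-\sum_W\int a^-\,\mu_W(da).$$
Fix $x$, and let all types tend to $o-e_x$ through profiles at which the representation holds. The $x$ coordinate of $\nabla h_{L_i}$ tends to $b_{i,x}$. The $x$ coordinate of each integrand tends to $-a_x^-$. So $q_x$ tends to $c_x$, which proves $c\ge0$.

Writing $\mathbf 1_W$ for the indicator in (13), we have
$$q=c+\sum_i\big(\nabla h_{L_i}(t_i)-b_i\big)+\sum_W\int\big[a^+\mathbf 1_W+a^-(1-\mathbf 1_W)\big]\,\mu_W(da).$$
Every term is nonnegative, with a coordinate sum that does not depend on the profile. These sums add up to one. After normalization, $c$ and the next $n$ terms are unilateral rules. Each integrand is a duple between the lotteries proportional to $a^+$ and $a^-$. ∎

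### 7.2 An Oscillatory Estimate

**Lemma 4.** *Let $k\ge3$, $P(a)=\sum_{c=1}^ka_c^3$ and $\psi_N=\sin(NP)$. Then the left side of (10) tends to zero uniformly in $t,s\in T$, and $\int_{\mathbb S}\psi_N^2\to|\mathbb S|/2$.*

*Proof.* The polynomial $P$ has no linear factor. If it did, the linear and quadratic factors would have a common nonzero complex root, because $k\ge3$. The gradient of $P$ would vanish there, but it vanishes only at the origin.

Hence $P$ is not identically zero on any great sphere $\mathbb S\cap t^\perp$. It is odd, so it is not constant there. Each great sphere is connected and $P$ is analytic, so its tangential gradient is nonzero almost everywhere on that sphere.

Suppose the convergence is not uniform, and choose $t_N,s_N$ along which the integrals stay bounded away from zero. Pass to a subsequence and rotate all the spheres onto a fixed great sphere, using rotations $g_N\to g$. We may replace $s_N$ by its projection onto $t_N^\perp$. This projection is nonzero, since otherwise the integral vanishes. After normalizing it, we may assume that its rotated image converges.

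The amplitudes $\operatorname{sign}(a\cdot s_N)\,a\otimes a$, transported to the fixed sphere, then converge in $L^1$. The phases $P\circ g_N$ converge to $P\circ g$ in $C^2$. Approximate the limiting amplitude in $L^1$ by a smooth one, supported where the tangential gradient of $P\circ g$ is nonzero. For this smooth amplitude, one integration by parts bounds the integral by $O(1/N)$. The approximation error is arbitrarily small, which is a contradiction.

The same argument on $\mathbb S$ gives $\int\cos(2NP)\to0$, and this proves the second claim. ∎

## References

Barberà, S., A. Bogomolnaia and H. van der Stel (1998): "Strategy-Proof Probabilistic Rules for Expected Utility Maximizers," *Mathematical Social Sciences*, 35.

Bergemann, D. and S. Morris (2005): "Robust Mechanism Design," *Econometrica*, 73.

Bhargava, M., D. Majumdar and A. Sen (2015): "Incentive-Compatible Voting Rules with Positively Correlated Beliefs," *Theoretical Economics*, 10.

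Dutta, B., H. Peters and A. Sen (2007): "Strategy-Proof Cardinal Decision Schemes," *Social Choice and Welfare*, 28.

Filos-Ratsikas, A. and P. B. Miltersen (2014): "Truthful Approximations to Range Voting," *Proceedings of WINE*.

Gibbard, A. (1973): "Manipulation of Voting Schemes: A General Result," *Econometrica*, 41.

Gibbard, A. (1977): "Manipulation of Schemes that Mix Voting with Chance," *Econometrica*, 45.

Gibbard, A. (1978): "Straightforwardness of Game Forms with Lotteries as Outcomes," *Econometrica*, 46.

Groemer, H. (1996): *Geometric Applications of Fourier Series and Spherical Harmonics*, Cambridge University Press.

Hylland, A. (1980): "Strategy Proofness of Voting Procedures with Lotteries as Outcomes and Infinite Sets of Strategies," mimeo, University of Oslo.

Jehiel, P., M. Meyer-ter-Vehn and B. Moldovanu (2012): "Locally Robust Implementation and Its Limits," *Journal of Economic Theory*, 147.

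Lee, S. (2019): "Maximization of Relative Social Welfare on Truthful Cardinal Voting Schemes," arXiv preprint.

Lopomo, G., L. Rigotti and C. Shannon (2021): "Uncertainty in Mechanism Design," arXiv preprint.

Majumdar, D. and S. Roy (2021): "Ordinally Bayesian Incentive Compatible Probabilistic Voting Rules," *Mathematical Social Sciences*, 114.

Majumdar, D. and A. Sen (2004): "Ordinally Bayesian Incentive Compatible Voting Rules," *Econometrica*, 72.

Satterthwaite, M. (1975): "Strategy-Proofness and Arrow's Conditions," *Journal of Economic Theory*, 10.

Schneider, R. (2014): *Convex Bodies: The Brunn–Minkowski Theory*, second edition, Cambridge University Press.

Whitmeyer, M. (2026): "Wherefore BIC = DIC?" arXiv:2609.26223.

Zhang, Y. and Y. Zhou (2026): "Knowledge-Based Mechanisms," arXiv:2609.03439.
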